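\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Factors of small rank in hypergeometric motives]{Factors of small rank in hypergeometric motives and the supercongruences of Rodriguez-Villegas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supercongruences of Rodriguez-Villegas occur where the holomorphic form of a hypergeometric Calabi--Yau motive lies in a factor of small rank. We show that factors of any bounded rank disappear as the dimension grows. For a hypergeometric motive over $\Q$ of order $n$, with lower parameters $1$ and good reduction at $p\ge5$, every factor containing the holomorphic form has rank $\gg\sqrt{\log n/\log p}$. This is uniform in the parameters and the argument, and it includes the conifold point. For rank two at the conifold point we also remove the dependence on $p$.
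\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In \cite{R} Rodriguez-Villegas found by experiment 22 congruences, modulo unexpectedly high powers of a prime, for truncated hypergeometric series attached to Calabi--Yau manifolds of dimension at most three. This paper asks how far the phenomenon can extend to higher dimensions.

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be rational numbers in $(0,1)$ with least common denominator $M$. We call $\alpha$ a \emph{datum} of order $n$ if, for each $d$, all reduced fractions $a/d$ in $(0,1)$ occur with the same multiplicity $m_d$. For $t\in\Q^\times$ put
\[
c_k:=\frac{(\alpha_1)_k\cdots(\alpha_n)_k}{k!^{\,n}}\,t^k,\qquad F(m):=\sum_{k=0}^{m-1}c_k,
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$. Thus $F(m)$ is a truncated ${}_nF_{n-1}$ with lower parameters $1$.

There are $4$, $4$ and $14$ data of orders $2$, $3$ and $4$, and \cite{R} predicts $F(p)$ at $t=1$ for each of them. Order $2$ was settled by Mortenson \cite{M1,M2}, and order $3$ was completed by Mortenson \cite{M3} and Sun \cite{Su}. In order $4$ the prediction is
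\begin{equation}\label{RV}
F(p)\equiv a(p)\pmod{p^{\,n-1}},
\end{equation}
where $a(p)$ is the $p$-th coefficient of a newform of weight $n=4$. Kilbourn \cite{K} proved this for $(\frac12,\frac12,\frac12,\frac12)$, McCarthy \cite{Mc} for $(\frac15,\frac25,\frac35,\frac45)$, and Long, Tu, Yui and Zudilin \cite{LTYZ} in all 14 cases. Mortenson conjectured (\ref{RV}) for six copies of $\frac12$; see \cite{FOP,OSZ}. Roberts and Rodriguez Villegas \cite{RRV} conjecture that such congruences are produced by a splitting of the underlying motive.

To define that motive, let $n\geq3$ and consider
\[
Y:\quad z_1\cdots z_n=t,\qquad y_i^M=1-z_i\neq0\quad(1\le i\le n).
\]
The group $\mu_M^n\rtimes S_n$ acts on $Y$, and
\[
\omega:=\prod_{i=1}^n y_i^{-M\alpha_i}\cdot\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_{n-1}}{z_{n-1}}
\]
transforms by a character $\chi$ of $\mu_M^n$. Take the sum of the eigenspaces of $H^{n-1}(Y)$ for the permutations of $\chi$, and let $H=eH^{n-1}(Y)$ be the part of it on which $S_n$ acts by the sign. Since $\alpha$ is a datum, the projector $e$ has rational coefficients and is defined over $\Q$. The character sums attached to $H$ are Greene's hypergeometric functions \cite{G}. We write $H_p$ and $H_{\rm dR}$ for the $p$-adic \'etale and de Rham realizations. The class $\Omega:=e\omega$ spans $\mathrm{Fil}^{n-1}H_{\rm dR}$.

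A \emph{leading factor at $p$} is a subspace $V\subset H_p$, stable under $\mathrm{Gal}(\overline\Q_p/\Q_p)$, such that $\Omega\in D_{\rm dR}(V)$. A submotive containing $\Omega$ gives a leading factor at every prime. In each of the 14 cases above, the newform is such a submotive, of rank two. We call $p$ \emph{good} if $p\ge5$, $p\nmid M$, $t$ is a $p$-adic unit, and either $t=1$ or $t\not\equiv1\pmod p$.

For generic $t$ the monodromy group \cite{BH} rules out proper factors. It says nothing about an individual fibre, and factors do occur, both at $t=1$ and at the rank two attractor points of \cite{BKSZ}. We know of no earlier lower bound for their rank that grows with $n$ and applies at $t=1$. Our main result provides one.

\begin{theorem}\label{main}
There is an effective absolute constant $C$ with the following property. Let $\alpha$ be a datum of order $n$ with $D$ distinct entries, let $t\in\Q^\times$, and let $p$ be a good prime. If $H$ has a leading factor of dimension $r$ at $p$, then
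\begin{equation}\label{bounds}
n\le p^{Cr^2}\qquad\text{and}\qquad D\le(2^rp\log n)^C.
\end{equation}
In particular, for given $r$ and $p$, only finitely many data have such a factor at any argument $t$ for which $p$ is good.
\end{theorem}

The theorem applies whether the factor comes from an elliptic, Hilbert or Siegel modular form, or from anything else. The datum $(\frac1N,\dots,\frac{N-1}N)$ at $t=1$ belongs to the hypersurface $\sum x_i^N=N\prod x_i$, which for $N=5$ is the quintic of \cite{Mc}. It has $D=N-1$ and a good prime $p\ll\log N$, so we obtain the following.

\begin{cor}
For $\alpha=(\frac1N,\dots,\frac{N-1}N)$ and $t=1$, every submotive of $H$ containing $\Omega$ has rank $\gg\log N$.
\end{cor}

Theorem \ref{main} leaves room for data whose denominators absorb all the small primes. In the setting of (\ref{RV}) we can treat these too. Nothing is assumed about the rest of $H$.

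\begin{theorem}\label{two}
Let $t=1$. Suppose that at every good prime $H$ has a two-dimensional leading factor with Hodge weights $0$ and $n-1$, those of a newform of weight $n$. Then $n$ is bounded by an effective absolute constant, and so $\alpha$ belongs to a finite list.
\end{theorem}

We prove Theorem \ref{main} by showing that a small factor forces a supercongruence, and that this supercongruence is too strong to be true. For integers $i,k\geq0$ put
\[
T_i(k):=\frac{F((k+1)p^i)-F(kp^i)}{c_k}.
\]
Let $v$ be the $p$-adic valuation. A \emph{supercongruence of length $r$} is a relation
\begin{equation}\label{sc}
v\bigl(a_0T_0(k)+\dots+a_rT_r(k)\bigr)\ge\tfrac23n\qquad\text{for all }k\ge0,
\end{equation}
where $a_0,\dots,a_r\in\Z_p$ are not all divisible by $p$. Since $T_0=1$ and $T_1(0)=F(p)$, the case $r=1$, $k=0$ has the shape of (\ref{RV}). Theorem \ref{main} is trivial for $n<50$, so it follows from the next two results.

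\begin{theorem}\label{exist}
If $n\ge50$, a leading factor of dimension $r$ at a good prime gives a supercongruence of length $r$.
\end{theorem}

\begin{theorem}\label{bound}
A supercongruence of length $r$ at a good prime implies (\ref{bounds}).
\end{theorem}

Section 2 expresses Frobenius on $H$ through the $p$-adic gamma function. Section 3 proves Theorems \ref{exist}, \ref{bound} and \ref{two}, and Section 4 says what remains open.

\section{Preliminaries}

From now on $p$ is a good prime, and implied constants are absolute and effective. For a power series in $k$ whose coefficients tend to $0$, we let $v$ be the least valuation of a coefficient. This Gauss valuation extends to quotients. It is invariant under $k\mapsto k+1$, and differentiation does not decrease it. Two such series that agree at all integers $k\ge0$ are equal.

Let $\cO$ be the ring of series $\sum f_mk^m$ over $\Q_p$ with $\liminf v(f_m)/m>0$. Let $\cO_0$ be the subring on which $v(f_m)\ge3m/4$ for all $m$.

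\subsection{The $p$-adic gamma function}
We use the standard properties of Morita's $\Gamma_p$ in \cite[Ch.~7]{Ro}. For $a\in\Z_p$ and $x\in p\Z_p$ put
\[
G_a(x):=\frac{\Gamma_p(a+x)}{\Gamma_p(a)\Gamma_p(x)}.
\]
When $a$ is a positive integer this equals $\prod(1+x/j)$, taken over $0<j<a$ with $p\nmid j$. By continuity in $a$ and compactness of $\Z_p[[x]]$, every $G_a$ is therefore given by a series in $1+x\Z_p[[x]]$. The reflection formula gives $G_a(x)G_{1-a}(-x)=1$.

Define $\alpha_i'\in(0,1)$ by $p\alpha_i'-\alpha_i\in\Z$ and $M\alpha_i'\in\Z$. Then $\alpha'$ is a permutation of $\alpha$. Separating the factors divisible by $p$ gives
\begin{equation}\label{dash}
\frac{(\alpha_i)_{pk}}{(pk)!}=G_{\alpha_i}(pk)\,\frac{(\alpha_i')_k}{k!}.
\end{equation}
Put
\[
E(x):=\exp\Bigl(\frac{x\log t^{p-1}}{p}\Bigr)\prod_{i=1}^nG_{\alpha_i}(x),\qquad
\rho_j(x):=t^j\prod_{i=1}^n\frac{(\alpha_i+x)_j}{(1+x)_j}.
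\]
Then $c_{pk}=E(pk)c_k$ and $c_{k+j}=\rho_j(k)c_k$. We have $E(pk)\in\cO_0$, and $\rho_j\in\Z_p[[x]]$ for $j<p$. Since a datum is stable under $a\mapsto1-a$,
\begin{equation}\label{odd}
E(x)E(-x)=1.
\end{equation}
The operator
\[
(\Psi f)(k):=E(pk)\sum_{j=0}^{p-1}\rho_j(pk)\,f(pk+j)
\]
maps series with $v(f)\ge0$ into $\cO_0$. It satisfies $c_k(\Psi f)(k)=\sum_{j<p}c_{pk+j}f(pk+j)$. Hence $T_i(k)$ is the value at $k$ of the series
\[
T_i:=\Psi^i1\in\cO_0.
\]

We need a quantitative form of the fact that $E$ is not constant. Let $X$ be the largest denominator in $\alpha$. Let $L:=\sum\tau(d)$, where $d$ runs over the distinct denominators and $\tau$ is the divisor function. From $\sum\phi(d)=D$ and the usual estimates for $\phi$ and $\tau$, we get $X\ll D^2$ and $L\ll D^{2/3}$.

\begin{lemma}\label{nonconst}
We have $v(E(pk)-1)\ll pD^{3/4}\log n$.
\end{lemma}

\begin{proof}
By $(dk)!=d^{dk}\prod_{a=1}^d(a/d)_k$ and M\"obius inversion,
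\[
c_k=\kappa^k\prod_d(dk)!^{\gamma_d}
\]
with $\kappa\in\Z_p^\times$, $\gamma_d\in\Z$ and $\sum d\gamma_d=0$. Here $d$ runs over the at most $L$ divisors of the denominators, and $\gamma_X=m_X\in[1,n]$. It follows that $E(pk)=\kappa^{(p-1)k}\prod_d\Gamma_p(dpk)^{\gamma_d}$.

For $m\geq3$ odd, the coefficient of $x^m$ in $\log\Gamma_p(x)$ is $-\zeta_p(m)/m$, where $\zeta_p(m)$ is the Kubota--Leopoldt zeta value. If $m\equiv-1\pmod{p-1}$, Kummer's congruence gives $\zeta_p(m)\equiv\zeta(-1)=-\frac1{12}\pmod p$. For these $m$, the coefficient of $k^m$ in $\log E(pk)$ shows that
\[
v(E(pk)-1)\le m+v(S_m),\qquad S_m:=\sum_d\gamma_dd^m.
\]
Now $\gamma_XX^{p-2}\prod_{d\ne X}(X^{p-1}-d^{p-1})$ is a non-zero integer of size at most $nX^{pL}$. It is an integral combination of the $S_m$ with $m=i(p-1)-1$ and $1\le i\le L$. So one of these has $v(S_m)\le\log n+pL\log X$, and the lemma follows.
\end{proof}

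\subsection{Frobenius on $H$}
We first check that $\mathrm{Fil}^{n-1}H_{\rm dR}$ contains only multiples of $\Omega$. A logarithmic form of character $\chi$ is $h\omega$, with $h$ a function of $z$. The condition along $y_i=0$ makes $h$ a Laurent polynomial. Along the toric divisor $z_i\to0$, $z_j\to\infty$, each monomial $z^l$ of $h$ must satisfy $l_i-l_j+\alpha_j\ge0$. So $l_i\geq l_j$ for all $i,j$, and $h$ is constant.

Over $\Z_p$, the variety $Y$ is the complement of a relative normal crossings divisor in a smooth proper scheme. To see this, close $\prod z_i=t$ in $(\mathbb P^1)^n$, blow up $(1,\dots,1)$ if $t=1$, normalize in the tame cover $Y$, and resolve the toric singularities. For such a variety $H^{n-1}_{\text{\'et}}$ is crystalline \cite{Fa,Y}. Its crystalline module is the de Rham cohomology, which is identified with the Monsky--Washnitzer cohomology compatibly with Frobenius $\varphi$ \cite{BC,Sh}. Put $\psi:=p^{n-1}\varphi^{-1}$.

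Let $A(k):=\prod_i(\alpha_i+k)$ and
\[
(\cD q)(k):=tA(k)\,q(k+1)-k^nq(k).
\]
Put $\nu:=n$ if $t\ne1$, and $\nu:=n-1$ if $t=1$. Then $\cD k^j$ has degree $j+\nu$. Its leading coefficient is $t-1$ in the first case and $j+n/2$ in the second.

The next result is a version of Dwork's description of hypergeometric Frobenius \cite{D} (compare \cite{BV,Ke}). We prove it because we need the singular value $t=1$.

\begin{prop}\label{iota}
There is a linear map $\iota:\cO\to H_{\rm dR}\otimes\Q_p$ such that
\[
\iota(1)=\Omega,\qquad \iota\circ\cD=0,\qquad \iota\circ\Psi=\psi\circ\iota.
\]
It is injective on polynomials of degree less than $\nu$.
\end{prop}

\begin{proof}
Write $\theta_i=z_i\,\partial/\partial z_i$. For an overconvergent series $P(k_1,\dots,k_n)$ put
\[
g^\alpha_P:=P(\theta_1,\dots,\theta_n)\prod_i(1-z_i)^{-\alpha_i}
=\sum_{k_1,\dots,k_n\geq0}P(k_1,\dots,k_n)\prod_i\frac{(\alpha_i)_{k_i}}{k_i!}z_i^{k_i}.
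\]
Each $\theta_i$ preserves integrality and raises the degree in $(1-z_i)^{-1}$ by at most one. So $g_P^\alpha$ is overconvergent. Its restriction to $Y$, times the volume form of the torus, has a Monsky--Washnitzer class.

The operators $\theta_i-\theta_j$ are tangent to $Y$ and produce exact forms. The class therefore depends only on $f(k)=P(k,\dots,k)$, and we call it $\iota_\alpha(f)$. As $S_n$ acts on the volume form by the sign, the map $\iota:=e\,\iota_\alpha$ does not depend on the ordering of $\alpha$. Clearly $\iota(1)=\Omega$.

Take $P=q(k_1+1)\prod(\alpha_i+k_i)$ and $\tilde P=q(k_1)\prod k_i$. Comparing coefficients gives $z_1\cdots z_n\,g^\alpha_P=g^\alpha_{\tilde P}$. Hence $\iota\circ\cD=0$.

Next write $z_i=t_iu_i$, where $t_1=t$ and the other $t_i$ are $1$, and lift Frobenius by $u_i\mapsto u_i^p$. Then $\psi$ is induced by the normalized trace of this lift on the torus $\prod u_i=1$. Let $U$ be the normalized trace in $n$ independent variables. It acts on expansions at the origin by $\sum b_lu^l\mapsto\sum b_{pl}u^l$. Orthogonality of the characters of $\mu_p$ gives
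\[
\psi(g|_Y)=\sum_{j=0}^{p-1}U\bigl((u_1\cdots u_n)^{-j}g\bigr)\big|_Y.
\]
For $g=g^\alpha_P$, formula (\ref{dash}) shows that the $j$-th term is $g^{\alpha'}_{P_j}$, where
\[
P_j=P(pk_1+j,\dots,pk_n+j)\prod_it_i^{(p-1)k_i+j}\,G_{\alpha_i}(pk_i)\frac{(\alpha_i+pk_i)_j}{(1+pk_i)_j}.
\]
On the diagonal, $\sum_jP_j$ is $\Psi f$. Thus $\psi\circ\iota=\iota\circ\Psi$.

Finally, let $f$ be a polynomial with $\iota(f)=0$. The $\chi$-component of $\iota(f)$ is a non-zero multiple of $\iota_\alpha(f)$, so $\iota_\alpha(f)=0$ in algebraic de Rham cohomology. This means that
\[
g^\alpha_{f(k_1)}=(t-z_1\cdots z_n)g+\sum_i(\theta_i-\theta_1)g_i
\]
with $g,g_i\in\Q_p[z_j^{\pm1},(1-z_j)^{-1}]\prod_j(1-z_j)^{-\alpha_j}$. For large $k$, the coefficient of $(z_1\cdots z_n)^k$ in $g$ can be written as $q(k+1)A(k)t^{-k}c_k$ with $q\in\Q_p(k)$. Comparing these diagonal coefficients gives $f=\cD q$.

We finish with Gosper's argument \cite{Go}. Suppose $q$ has poles in some class modulo $\Z$. The rightmost must be cancelled by $k^n$, so the class is $\Z$. The leftmost must be cancelled by $A(k-1)$, which has no integer root. So $q$ is a polynomial, and either $f=0$ or $\deg f\ge\nu$.
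\end{proof}

\begin{lemma}\label{flat}
For $f=\sum f_mk^m\in\cO_0\otimes\Q_p$ there is a unique polynomial $f^\flat$ of degree less than $\nu$ with $\iota(f^\flat)=\iota(f)$. It satisfies
\[
v(f-f^\flat)\ge\min_{m\ge\nu}\Bigl(v(f_m)-\frac{m-\nu}{p-1}-\frac{\log 2m}{\log p}\Bigr).
\]
In particular, $v(f-f^\flat)\ge\frac23n$ if $f\in\cO_0$ and $n\ge50$.
\end{lemma}

\begin{proof}
Reduce $k^m$ by means of $\cD k^j$ for $j=m-\nu,\dots,0$. If $t\ne1$ we divide only by units. If $t=1$ we divide at worst by $\prod_{j=0}^{m-\nu}(2j+n)$. One factor of largest valuation contributes at most $\log 2m/\log p$ to the valuation of this product, and the others together contribute at most $v((m-\nu)!)$. Summing over $m$ gives $f=f^\flat+\cD q$ with $q\in\cO$, and the stated estimate. For $f\in\cO_0$ the minimum is at least $3\nu/4-\log2\nu/\log5$, which is at least $2n/3$ when $n\geq50$.
\end{proof}

\subsection{Vanishing sums}
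We will use the following weak form of the $abc$ theorem for several rational functions.

\begin{theorem}[Brownawell, Masser \cite{BM}; Voloch \cite{V}]\label{BM}
Let $u_1,\dots,u_s\in\mathbb C(k)^\times$ be linearly dependent over $\mathbb C$, with no proper subset dependent. If all their zeros and poles lie in a set of $Z$ points of $\mathbb P^1$, then every $u_i/u_j$ has degree at most $s^2Z$.
\end{theorem}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{exist}]
The space $D_{\rm dR}(V)$ is stable under $\psi$, has dimension $r$ and contains $\Omega$. So $\sum_{i\le r}a_i\psi^i\Omega=0$ for some $a_i\in\Z_p$, not all divisible by $p$. By Proposition \ref{iota}, the series $f=\sum a_iT_i\in\cO_0$ has $f^\flat=0$. Lemma \ref{flat} then gives $v(f)\ge\frac23n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Note that $r\ge1$. We first pass from values to coefficients. Write
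\[
f=\sum_i a_iT_i=\sum_m b_m\,k(k-1)\cdots(k-m+1).
\]
Since $f\in\cO_0$ we have $v(b_m)\ge3m/4$. Also $m!\,b_m$ is an $m$-th difference of values of $f$, so (\ref{sc}) gives $v(b_m)\ge2n/3-m/4$. The larger of these two bounds is at least $n/2$. Hence
\begin{equation}\label{gauss}
v(a_0T_0+\dots+a_rT_r)\ge n/2.
\end{equation}
Put $E_i(k):=E(pk)E(p^2k)\cdots E(p^ik)$. This is a unit of $\cO_0$, and $E_i(k)=c_{p^ik}/c_k$ at integers $k\geq0$.

\medskip
\emph{Step 1: the bound for $D$.}
Let $N_1$ be the number of $i$ with $v(\alpha_i)>0$. By symmetry $N_1\le n/2$. The denominator $d$ has at least $\phi(d)/p-\tau(d)$ numerators divisible by $p$, so $N_1\ge D/p-L$. Either $D\ll p^3$ and we are done, or $N_1\ge D/(2p)$. Assume the latter.

For $1\le j<p$ we have $v(\rho_j(pk))\ge N_1$. By induction $v(T_i-E_i)\ge N_1$, and so $v(\sum a_iE_i)\ge N_1$. Define
\[
B(k):=\prod_{s\ge1}E(p^sk)^{-1}=\sum_{m\ge0}B_mk^m\in\cO_0.
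\]
Then $B_0=1$ and $E_i(k)=B(p^ik)/B(k)$. By (\ref{odd}) we also have $B(k)B(-k)=1$. Writing $P(z)=\sum a_iz^i$, we obtain
\[
v\bigl(P(p^m)B_m\bigr)\ge N_1\qquad\text{for all }m.
\]
Unless $m$ is the valuation of a root of $P$, we have $v(P(p^m))=\min_i(v(a_i)+im)\le rm$. So, with at most $r$ exceptions,
\begin{equation}\label{sparse}
v(B_m)\ge\max(3m/4,\,N_1-rm)\ge N_1/(3r).
\end{equation}

Let $v_0:=v(B-1)\ge1$. Since $E(pk)=B(pk)/B(k)$, Lemma \ref{nonconst} gives $v_0\ll pD^{3/4}\log n$. We claim that $N_1/(3r)\le2^rv_0$.

Suppose not. By (\ref{sparse}), at most $r$ of the $B_m$ with $m\geq1$ have valuation at most $2^rv_0$, and one of them has valuation exactly $v_0$. So for some $w\in\{v_0,2v_0,\dots,2^{r-1}v_0\}$ no $v(B_m)$ lies in $(w,2w]$. Let $b(k)$ be the sum of the terms of $B$ of valuation at most $w$. It is a non-constant polynomial with $v(B-b)>2w$. Therefore $v(b(k)b(-k)-1)>2w$. But the leading coefficient of $b(k)b(-k)$ has valuation at most $2w$. This proves the claim.

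It follows that $D\ll r2^rp^2D^{3/4}\log n$, which gives the second bound in (\ref{bounds}).

\medskip
\emph{Step 2: eliminating the gamma function.}
By (\ref{gauss}), the determinant of the integral matrix $(T_i(k+l))_{0\le i,l\le r}$ has valuation at least $n/2$. The identity
\[
T_i(k+l)=\frac{E_i(k)}{\rho_l(k)}\sum_{j=lp^i}^{(l+1)p^i-1}\rho_j(p^ik)
\]
holds at all integers $k\ge0$, and hence identically. Remove the unit $E_i(k)$ from the $i$-th row and expand. We obtain a rational function
\begin{equation}\label{Delta}
\Delta=\sum_J\pm R_J,\qquad R_J:=\prod_{i=0}^r\frac{\rho_{J_i}(p^ik)}{\rho_i(k)},\qquad v(\Delta)\ge n/2.
\end{equation}
Here $J=(J_0,\dots,J_r)$ runs over the tuples for which $i\mapsto\lfloor J_i/p^i\rfloor$ is a permutation of $\{0,\dots,r\}$. For $J^*=(ip^i)_i$ we have $R_{J^*}=\prod_iE_i(k+i)/E_i(k)$, so $v(R_{J^*})=0$.

Put $Q:=Dp^{r^2}$. The number of terms in (\ref{Delta}) is $s=(r+1)!\,p^{r(r+1)/2}\le Q^{O(1)}$. Their finite zeros and poles lie among the points
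\[
-(\alpha_h+l)/p^i,\quad -(1+l)/p^i\qquad(0\le i\le r,\ 0\le l<(r+1)p^i).
\]
These are the roots of $Z\le Q^{O(1)}$ primitive linear forms $\ell_1,\dots,\ell_Z\in\Z[k]$, whose coefficients have size $Q^{O(1)}$. The important point is that neither $s$ nor $Z$ depends on the multiplicities $m_d$.

\medskip
\emph{Step 3: the $R_J$ are linearly independent.}
Choose a denominator $d$ with $m_d\ge n/D$. Let $J\ne J'$, and let $i$ be the largest index at which they differ, say with $J_i>J_i'=l$. At least one of
\[
\tfrac1d+l,\qquad 1-\tfrac1d+l,\qquad 1+l
\]
is a $p$-adic unit; call it $\xi$. At $k=-\xi/p^i$, the function $\rho_{J_i}(p^ik)/\rho_{J_i'}(p^ik)$ has a zero of order $m_d$ or a pole of order $n$. The factors of smaller index have zeros and poles only at points of valuation greater than $-i$. So $R_J/R_{J'}$ has degree at least $n/D$.

Apply Theorem \ref{BM} to a minimal dependent subset, if there is one. It shows that either $n\le Ds^2(Z+1)\le Q^{O(1)}$, or the $R_J$ are linearly independent.

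\medskip
\emph{Step 4: the Wronskian.}
Suppose the $R_J$ are independent. Then
\[
W:=\det\bigl(R_J^{(m)}/R_J\bigr)_{0\le m<s,\ J}\neq0.
\]
All the entries have $v\ge0$. By (\ref{Delta}), column operations replace the column $J^*$ by $\pm(\Delta^{(m)}/R_{J^*})_m$. Hence $v(W)\ge n/2$.

On the other hand, each $R_J$ is a constant times $\prod\ell_a^{e_a}$, with $e_a\in\Z$ and $\Sigma:=\sum|e_a|\le nQ^{O(1)}$. By Leibniz's rule, $R_J^{(m)}/R_J$ is a form of degree $m$ in the $\ell_a'/\ell_a$. Its coefficients are integers whose absolute values sum to at most $(\Sigma+m)^m$. Therefore
\[
(\ell_1\cdots\ell_Z)^{s(s-1)/2}\,W
\]
is a non-zero polynomial with integer coefficients of size at most $\exp(Q^{O(1)}\log n)$. These coefficients have valuation at least $n/2$. So $n\le Q^{O(1)}\log n$, and again $n\le Q^{O(1)}$.

Inserting the bound for $D$ from Step 1 gives $n\le(p^{r^2}\log n)^{O(1)}$. This implies the first bound in (\ref{bounds}).
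\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $n$ be large. Theorem \ref{main}, with $r=2$ and the least prime greater than $\max(X,3)$, gives $n\le X^{O(1)}$. So $X$ is large and $\log n\ll\log X$. We will construct a non-zero rational number that is divisible by too many primes.

\medskip
\emph{Step 1: a congruence of length one.}
Let $p\ge13$ be good. We show that
\begin{equation}\label{one}
v(T_1-a)\ge n/4\qquad\text{for some }a\in\Z_p.
\end{equation}
Write $x=pk$, let $\mathfrak m=(p,x)\subset\Z_p[[x]]$, and put $K=\lceil21n/20\rceil$. Since $t=1$, the series $E$ is a unit of $\Z_p[[x]]$. Let $\Lambda$ be the $\Z_p$-span of $1,x,\dots,x^{n-2}$. If $f\in\mathfrak m^K$, its coefficient of $k^m$ has valuation at least $\max(K,m)$. Lemma \ref{flat} then gives $v(f^\flat)\ge n-1$, so $f^\flat\in p\Lambda$.

For $0\le j<p$ put
\[
N_p(j):=\#\{(i,l):0\le l<j,\ v(\alpha_i+l)>0\}.
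\]
Then $\rho_j\in\mathfrak m^{N_p(j)}$. The symmetry of $\alpha$ gives $\sum_jN_p(j)=n(p-1)/2$.

For $0\le m\le n-2$, the Chinese remainder theorem gives $h_m\in\Z_p[k]$, of degree less than $pK-n(p-1)/2$, such that
\[
h_m\equiv k^m/E(k)\pmod{k^K},\qquad h_m\equiv0\pmod{(k-j)^{K-N_p(j)}}\quad(0<j<p).
\]
Then $\Psi h_m\equiv x^m\pmod{\mathfrak m^K}$. So $(\Psi h_m)^\flat\equiv x^m\pmod{p\Lambda}$, and these polynomials generate $\Lambda$. In particular, $\psi^{-1}\Omega=\iota(h)$ for some $\Z_p$-combination $h$ of the $h_m$. By Lemma \ref{flat},
\[
v(h^\flat)\ge-\tfrac{13}{12}\cdot\tfrac{11}{20}\,n-O(\log n)\ge-\tfrac23n.
\]

On the crystalline module of the factor we have $\psi^2-a\psi+b=0$. The valuation of $\det\varphi$ there is the sum of the Hodge weights, so $v(b)=n-1$. Hence $T_1^\flat-a=-bh^\flat$ has valuation at least $n/3-1$. Together with Lemma \ref{flat}, this proves (\ref{one}).

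\medskip
\emph{Step 2: an invariant independent of $p$.}
Write $\rho_1(x)=c_1g(x)$, so that $g(0)=1$, and expand
\[
g(x)+g(-x)=2+u_1x^2+u_2x^4+\cdots,\qquad g(x)g(-x)=1+w_1x^2+w_2x^4+\cdots.
\]
Put $\delta:=u_1w_2-u_2w_1\in\Q$.

We show that $\delta\neq0$. Let $e_j$ and $e_j'$ be the elementary symmetric functions of the positive numbers $\alpha_i^{-1}-1$ and $\alpha_i^{-2}-1$ respectively. Then
\[
g(x)=\sum_je_j\Bigl(\frac{x}{1+x}\Bigr)^j,\qquad g(x)g(-x)=\sum_je_j'\Bigl(\frac{-x^2}{1-x^2}\Bigr)^j,
\]
and so
\[
u_1=2(e_2-e_1),\quad u_2=2(e_4-3e_3+3e_2-e_1),\quad w_1=-e_1',\quad w_2=e_2'-e_1'.
\]
At least half of the $\alpha_i$ are at most $\frac12$. Hence $(j+1)e_{j+1}\ge(n/2-j)e_j$, and likewise for the $e_j'$. For large $n$ this gives $u_1,u_2,w_2>0>w_1$, so $\delta>0$.

The denominator of $\delta$ divides $\mathrm{lcm}(1,\dots,X)^6$, and $\delta\ll(nX)^6$. So its numerator is at most $\exp(O(X))$.

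Now let $p>X^{2/3}$ be good. Then $N_p(2)\le\sum_d2dm_d/p\le n/4$, because $d\ll\phi(d)X^{1/10}$. Also $v(\alpha_i)\le1$ for all $i$, so
\[
v(c_1)=N_p(1),\qquad v(w_1)\ge-2,\qquad v(w_2)\ge-4.
\]
Multiply $T_1(k)$ by $T_1(-k)$. The factors $E$ cancel by (\ref{odd}), and (\ref{one}) gives
\[
v\bigl((1+\rho_1(pk))(1+\rho_1(-pk))-a^2\bigr)\ge N_p(2).
\]
The coefficients of $k^2$ and $k^4$ show that $v(c_1(u_j+c_1w_j))\ge N_p(2)-2j$ for $j=1,2$. Eliminating the terms in $c_1^2$, we find $v(\delta)\ge N_p(2)-N_p(1)-6$. Summing over primes yields
\begin{equation}\label{upper}
S:=\sum_{\substack{X^{2/3}<p\le2X\\ p\nmid M}}\bigl(N_p(2)-N_p(1)\bigr)\log p\ll X.
\end{equation}

\medskip
\emph{Step 3: counting primes.}
By definition,
\[
N_p(2)-N_p(1)=\sum_dm_d\,\#\{b: d<b<2d,\ \gcd(b,d)=1,\ p\mid b\}.
\]
Divide $(X^{2/3},\infty)$ into consecutive intervals $(P,\frac{11}{10}P]$. Call an interval \emph{heavy} if at least half of its primes divide $M$.

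Suppose no interval is heavy. For good $p\le X^{9/10}$, the denominator $X$ alone contributes at least $\phi(X)/p-\tau(X)\ge\phi(X)/(2p)$. By the prime number theorem, the good primes in each interval have $\sum\log p/p\gg1$. Hence $S\gg\phi(X)\log X\gg X\log X/\log\log X$.

Otherwise let $(P,\frac{11}{10}P]$ be the last heavy interval. Since $P^2>X$, no denominator is divisible by two of its primes. So there are $\gg P/\log P$ denominators $d>P$. For each of them, the range $(\max(d,\frac{11}{10}P),2d)$ contains a whole interval that is not heavy. The good primes $p$ in that interval, taken with $b=p$, contribute $\gg P$ to $S$. Hence $S\gg P^2/\log P\gg X^{4/3}/\log X$.

Both cases contradict (\ref{upper}) once $X$ is large enough. So $X$ and $n$ are bounded.
\end{proof}

\section{Remark}

These results fall short of a classification. We have not computed the constants, so we do not determine the finite list in Theorem \ref{two}. The lower bound in Theorem \ref{main} is probably far from the truth, and we would expect a submotive containing $\Omega$ to have rank comparable to $n$. For $r\ge3$ we have not removed the dependence on $p$: Step 1 in the proof of Theorem \ref{two} needs a gap of size comparable to $n$ just below the top Hodge weight. Finally, Theorem \ref{bound} concerns congruences that hold for every $k$. It does not exclude an accidental congruence for the single sum $F(p)$.

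\end{document}
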